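\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\emph{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rest{rem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Parking functions, planes, and Chari's conjecture]{Parking functions,
projective planes,\\ and Chari's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stanley conjectured that the $h$-vector of a matroid counts the monomials of a
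pure order ideal. Chari (1997) conjectured that this order ideal can be chosen
to be shellable, and in particular to be a disjoint union of intervals that end
in maximal monomials. We disprove Chari's conjecture, even without the
requirement that the intervals be ordered. The counterexamples have corank
three, the smallest possible, and are dual to finite projective planes with
repeated points. Our model is the resolution of the $G$-parking function ideal
due to Dochtermann and Sanyal, whose labels distribute the edges of $G$ among
the variables. We show that for generic multiplicities every interval partition
carries labels of this kind, and that the labels cannot be arranged over a
projective plane with suitable multiplicities. We also show that the
strengthening of Stanley's conjecture proposed by Klee and Samper fails in rank
five.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

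Let $M$ be a matroid of rank $d$. The \emph{$h$-vector} $(h_0,\dots,h_d)$ of $M$
records the number of independent sets of each size. In 1977 Stanley~\cite{Sta}
conjectured that there is always a pure order ideal of monomials with exactly
$h_i$ members of degree $i$. Merino~\cite{Mer} used chip-firing to prove this
for the dual of the cycle matroid of a graph $G$. The order ideal in that case
consists of the \emph{$G$-parking functions}, the standard monomials of an ideal
$M_G$ studied by Postnikov and Shapiro~\cite{PS}. We refer to~\cite{Oh26} for a
recent account of the conjecture, and to~\cite{DHMOX} for the limits of one
extension of the chip-firing method.

This paper concerns a stronger conjecture. Chari~\cite{Cha} showed that the
independence complex of a matroid without coloops has an ear decomposition, and
deduced that its $h$-polynomial is a sum of shifted products of polynomials
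$1+t+\dots+t^j$, all summands having degree $d$. Each summand counts the
monomials in an interval. Chari conjectured that such intervals can be
assembled, one after another, into an order ideal (Conjecture~\ref{conj:chari}).
Alizadeh, Goodarzi, and Yassemi~\cite{AGY} proved that discrete polymatroids are
shellable in this sense. By the constructions of Schweig~\cite{Sch} and
Oh~\cite{Oh13}, this confirms Chari's conjecture for lattice path matroids and
cotransversal matroids.

Our main result (Theorem~\ref{thm:main}) is that Chari's conjecture is false.
The points of any sufficiently large finite projective plane can be given
multiplicities for which the $h$-vector of the dual matroid does not come from
any pure order ideal that is partitioned into intervals ending in maximal
monomials.

The idea of the proof comes from Dochtermann and Sanyal~\cite{DS}, who resolve
$M_G$ by the bounded complex of a section of the graphical arrangement; see
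\cite{NPS} for an earlier squarefree construction. Each cell of their complex is
an acyclic orientation of a contraction of $G$, and its label charges every
uncontracted edge to exactly one variable. Thus the labels are really
distributions of the edge set, and the same labeled complex serves for all edge
multiplicities. Acyclicity of the subcomplexes below each degree then dictates
how the labels cancel. We run this construction backwards. When the
multiplicities are generic, the $h$-vector alone forces the corners of an
interval partition to carry such labels (Proposition~\ref{prop:labels}), and
forces all labels of small degree to cancel (Proposition~\ref{prop:cancel}).
Over a projective plane these cancellations produce two adjacent layers of the
order ideal, each governed by the lines through one point. We choose the
multiplicities so that no two such layers fit together.

The closest earlier work that we know is that of Constantinescu, Kahle, and
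Varbaro~\cite{CKV}, who construct pure order ideals for duals of matroids with
parallel classes of varying size. The use of rationally independent lengths to
constrain a tiling by boxes goes back to Dehn~\cite{Dehn}.

A different strengthening of Stanley's conjecture was proposed by Klee and
Samper~\cite{KS}, who proved it in rank at most four. In Section~\ref{sec:KS} we
give a counterexample of rank five. Neither of our results decides Stanley's
conjecture itself.

\section{Matroids, order ideals, and parking functions}\label{sec:matroids}

The \Defn{$h$-polynomial} of a matroid $M$ of rank $d$ is
\[
    h_M(t) \ = \ \sum_i h_it^i \ = \ \sum_{I \text{ independent}}
    t^{|I|}(1-t)^{d-|I|}.
\]
An \Defn{order ideal} $\cO$ is a finite set of monomials that is closed under
taking divisors. It is \Defn{pure} if all its maximal monomials have the same
degree. A pure order ideal is \Defn{partitionable} if it is a disjoint union of
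divisibility intervals $[u_1,m_1],\dots,[u_s,m_s]$ in which every $m_j$ is
maximal. It is \Defn{shellable} if, in addition, the union of the first $j$
intervals is an order ideal for each $j$. These are the M-partitionable and
M-shellable order ideals of~\cite{Cha}. A vector $(h_0,\dots,h_d)$ is a
\Defn{partitionable} or \Defn{shellable $O$-sequence} if it counts the monomials
of such an order ideal by degree.

\begin{conj}[Chari~\cite{Cha}]\label{conj:chari}
    The $h$-vector of a matroid without coloops is a shellable $O$-sequence.
\end{conj}

Throughout the paper $N$ is a simple matroid of rank three on a set $E$ of
\Defn{points}. Its flats of rank two are called \Defn{lines}, and $r_e$ is the
number of lines through $e$. For a vector of \Defn{weights} $a\in\R_{>0}^E$ we
write $a(S)=\sum_{e\in S}a_e$ and $W=a(E)$, and we set
\begin{equation}\label{eqn:K}
    K_a(t) \ = \ 1-\sum_{L \text{ line}}t^{W-a(L)}
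    +\sum_{e\in E}(r_e-1)\,t^{W-a_e}-\mu\, t^W.
\end{equation}
Here $\mu$ is the positive integer for which $K_a(1)=0$. If $a$ is integral, we
replace each point $e$ by $a_e$ parallel copies and let $M_a$ be the \emph{dual}
of the resulting matroid. It has $W$ elements, rank $W-3$, and no coloops. The
following formula is well known.

\begin{prop}\label{prop:h}
    We have $(1-t)^3h_{M_a}(t)=K_a(t)$. In particular $h_1\le3$ and
    $h_{W-3}=\mu$.
\end{prop}
\begin{proof}
    Delete each of the $W$ copies independently with probability $t$. The
    left-hand side is the probability that the surviving copies span $N$. They
    all lie in a given flat $F$ with probability $t^{W-a(F)}$, and M\"obius
    inversion over the lattice of flats gives~\eqref{eqn:K}.
\end{proof}

If $N$ is graphic, then $K_a(t)$ is the alternating sum of the degrees of the
labels in the resolution of~\cite{DS}, and $\mu$ is the number of bounded
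regions.

\begin{example}[Running example]\label{ex:cycle}
    Let $N$ be the matroid of a $4$-cycle whose edges $1,2,3,4$ are numbered
    starting at the sink. The three bounded regions are the acyclic orientations
    with no other sink. Listing the outgoing edges at the three remaining
    vertices gives
    \[
        (12,\,3,\,4),\qquad (1,\,23,\,4),\qquad (1,\,2,\,34).
    \]
    For any multiplicities $a$, the parking functions are the nonnegative
    integer vectors that lie strictly below one of $(a_1+a_2,a_3,a_4)$,
    $(a_1,a_2+a_3,a_4)$, and $(a_1,a_2,a_3+a_4)$ in every coordinate.
\end{example}

\section{Labeled box partitions}\label{sec:labels}

It will be convenient to allow real weights. A \Defn{box} is a product of three
nonempty intervals of the form $[\alpha,\alpha')$ in $\R^3_{\ge0}$, and we call
the coordinate directions $x$, $y$, and $z$. A corner of a box has \Defn{sign}
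$(-1)^j$ if it uses $j$ upper endpoints. We write $|p|$ for the coordinate sum
of $p\in\R^3$. An \Defn{$a$-partition} is a collection of $\mu$ pairwise
disjoint boxes such that
\begin{itemize}
    \item their union $\Gamma$ is closed downwards in $\R^3_{\ge0}$,
    \item the top corner of every box has coordinate sum $W$, and
    \item the signed sum of $t^{|p|}$ over all corners $p$ of all boxes is
    $K_a(t)$.
\end{itemize}
If $a$ is integral and the $h$-vector of $M_a$ is a partitionable $O$-sequence,
then an $a$-partition exists. Indeed, we replace each exponent vector $p$ by the
cube $p+[0,1)^3$ and apply Proposition~\ref{prop:h}.

We call $a$ \Defn{generic} if its entries are linearly independent over $\Q$.

\begin{prop}\label{prop:generic}
    Let $a$ be generic. If an $a$-partition exists, then there is one whose
    corners have all their coordinates in the $\Q$-span of the $a_e$. If none
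    exists, then there is an open cone containing $a$ such that no $b$-partition
    exists for any $b$ in this cone.
\end{prop}
\begin{proof}
    The third condition above says that two finite multisets of linear
    expressions coincide. All three conditions can therefore be written using
    quantifiers and homogeneous rational linear equations and inequalities in
    the weights and the $6\mu$ endpoints. By Fourier--Motzkin elimination, the
    pairs consisting of a weight vector and a partition form a finite union of
    solution sets of such linear systems. The same holds for the projection to
    the weights. A generic $a$ lies on no rational linear hyperplane, so
    membership in the projection is constant on an open cone around $a$.
    Finally, a solvable system with rational coefficients and with constant
    terms in a $\Q$-subspace of $\R$ has a solution in that subspace, by back
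    substitution.
\end{proof}

For the rest of this section we fix a generic $a$ and an $a$-partition as in the
first part of Proposition~\ref{prop:generic}. Every coordinate of a corner is
the value at $a$ of a unique rational linear form on $\R^E$. We identify a
subset $S\subseteq E$ with the form $\lambda\mapsto\lambda(S)$. The next result
recovers labels like those in Example~\ref{ex:cycle}.

\begin{prop}\label{prop:labels}
    For each box, let $X,Y,Z$ be the forms giving its bottom corner and $A,B,C$
    the forms giving its side lengths. Then these six forms are subsets of $E$
    and
    \[
        E \ = \ X\uplus Y\uplus Z\uplus A\uplus B\uplus C.
    \]
    The sets $A,B,C$ are nonempty, and no line meets all three of them.
\end{prop}
\begin{proof}
    Since $a$ is generic, the six forms sum to $E$, and the identity for
    $K_a(t)$ remains true when all forms are evaluated at an arbitrary
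    $\lambda\in\R^E$. After replacing $t$ by $1/t$ it reads
    \begin{equation}\label{eqn:formal}
        \sum_{\text{boxes}}(1-t^{A})(1-t^{B})(1-t^{C}) \ = \
        \mu-\sum_e(r_e-1)t^{\lambda_e}+\sum_Lt^{\lambda(L)}-t^{\lambda(E)}.
    \end{equation}

    Suppose that some side has a negative coefficient. Then it is negative at a
    point of $\R^E_{>0}$. Move from $a$ towards that point, and stop at the
    first $\lambda$ where a side of some box vanishes. At this $\lambda$ the
    constant term on the left of~\eqref{eqn:formal} is the number of boxes with
    three positive sides, which is less than $\mu$. The constant term on the
    right is $\mu$. Hence all sides have nonnegative coefficients.

    Now put $t=\exp(\varepsilon)$ in~\eqref{eqn:formal} and compare the
    coefficients of $\varepsilon^3$. This gives
    \[
        \sum_{\text{boxes}}ABC \ = \
        \tfrac16\Bigl(\lambda(E)^3-\sum_L\lambda(L)^3
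        +\sum_e(r_e-1)\lambda_e^3\Bigr)
        \ = \ \sum_{\{e,f,g\}\text{ basis of }N}\lambda_e\lambda_f\lambda_g.
    \]
    There is no cancellation on the left. So the three sides of a box have
    disjoint supports, and every transversal of these supports is a basis.

    It remains to show that the forms are integral and nonnegative. We use
    induction on the coordinate sum of the bottom corner $p$. If $X\ne0$, then
    the points $p-(\varepsilon,0,0)$ with small $\varepsilon>0$ lie in one other
    box. The bottom corner of that box has smaller coordinate sum, and its forms
    satisfy $X'+A'=X$. Thus $X$ has nonnegative integer coefficients, and so do
    $Y$ and $Z$. Then $A+B+C=E-X-Y-Z$ is integral. As the supports are disjoint,
    each of $A,B,C$ is integral.
\end{proof}

A \Defn{label} is a triple $u=(X,Y,Z)$ of pairwise disjoint subsets of $E$. We
identify it with the point $(a(X),a(Y),a(Z))$, which determines it. Its
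\Defn{support} is $\supp(u)=X\cup Y\cup Z$, and its \Defn{remainder} is
$\rest(u)=E\setminus\supp(u)$. We write $u\preceq u'$ for inclusion in each of
the three components, and we put $u+_xA=(X\cup A,Y,Z)$, and likewise for $y$ and
$z$.

The bottom corner $u$ of a box $\beta$ is its \Defn{base}. Different boxes have
different bases, and the \Defn{sides} $A,B,C$ of $\beta$ partition $\rest(u)$.
The corners $u+_xA$, $u+_yB$, and $u+_zC$ are the \Defn{children} of $\beta$.
The three corners obtained by adding two sides are its \Defn{joins}. We let
$K_\beta$ be the signed sum of the eight corners in the free abelian group with
one generator $[u]$ for each label.

\begin{example}
    In the running example there is a box with base
    $(\emptyset,\emptyset,\emptyset)$ and sides $(1,23,4)$. Its children
    $(1,\emptyset,\emptyset)$ and $(\emptyset,\emptyset,4)$ are the bases of
    boxes with sides $(2,3,4)$ and $(1,2,3)$. These three boxes form an
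    $a$-partition for every $a$.
\end{example}

Let $k=\max_La(L)$ be the largest weight of a line. A label $u$ is \Defn{deep}
if $a(\rest(u))>k$, that is, if $|u|<W-k$. We write $\equiv$ for equality of the
coefficients of all deep labels, and $0$ for the label
$(\emptyset,\emptyset,\emptyset)$.

\begin{prop}\label{prop:cancel}
    We have $\sum_\beta K_\beta\equiv[0]$.
\end{prop}
\begin{proof}
    Let $\kappa(u)$ be the coefficient of $[u]$ in $\sum_\beta K_\beta$. By
    inclusion and exclusion in each box, the indicator function of $\Gamma$ is
    $p\mapsto\sum_{u\le p}\kappa(u)$, where $\le$ is the componentwise order on
    $\R^3$. In particular $\kappa(0)=1$. Let $m$ be the least value of $|u|$
    with $u\ne0$ and $\kappa(u)\ne0$. For each $u$ attaining it we have
    $1+\kappa(u)\in\{0,1\}$, so $\kappa(u)=-1$. Hence $t^m$ occurs in $K_a(t)$,
    and $m\ge W-k$ by~\eqref{eqn:K}.
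\end{proof}

We will remove boxes from this identity a few at a time, and then trace each
uncancelled label back to its origin.

\begin{lemma}\label{lem:trace}
    Let $\cS$ be a set of boxes and let $\cH$ and $\cJ$ be lists of labels with
    \[
        \sum_{\beta\notin\cS}K_\beta \ \equiv \
        \sum_{w\in\cH}[w]-\sum_{u\in\cJ}[u].
    \]
    If $u\in\cJ$ is deep, then either $u\in\cH$, or some $w\in\cH$ is the base
    of a box that has a child $\preceq u$.
\end{lemma}
\begin{proof}
    The only deep corners with negative sign are children. If $u\notin\cH$, then
    $[u]$ has a negative coefficient, so $u$ is a child of a box outside $\cS$.
    The base $u'\prec u$ of this box is deep. If $u'\notin\cH$, then its total
    coefficient is at most zero although this box contributes $+1$. So $u'$ is
    again a child of a box outside $\cS$. The supports shrink at each step, and
    the process must end in $\cH$.
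\end{proof}

\section{Colorings and weights of projective planes}\label{sec:planes}

From now on $N$ is a projective plane of sufficiently large order $q$. There are
$q^2+q+1$ points and as many lines, each line has $q+1$ points, and each point
is on $q+1$ lines. A \Defn{coloring} of a set of points is a partition into
three nonempty classes such that no line meets all three. By
Proposition~\ref{prop:labels}, the sides of a box are a coloring of the
remainder of its base. Colorings of entire planes were studied by Hales and
Straus~\cite{HS}. We need two statements about planes with some points removed.

\begin{lemma}\label{lem:color1}
    Let $R\subset E$ with $|R|\le6$. In any coloring of $E\setminus R$ one of
    the following holds.
    \begin{enumerate}
        \item[(i)] One class is a single point $e$, and each of the other two
        contains $L\setminus(R\cup e)$ for at least two lines $L$ through $e$.
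        \item[(ii)] The union of two of the classes is $L\setminus R$ for a line
        $L$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    If one class is $\{e\}$, then for each line $L$ through $e$ the set
    $L\setminus(R\cup e)$ lies in a single class, and (i) or (ii) holds. So
    assume that every class has at least two points.

    Some class $A$ is missed by at least a third of the lines. With $s=|A|$ we
    have $\sum_L|L\cap A|=s(q+1)$ and $\sum_L|L\cap A|^2=s(s+q)$. By the
    Cauchy--Schwarz inequality at least $s(q+1)^2/(s+q)$ lines meet $A$, and
    hence $s<2q$.

    Choose distinct $e,e'\in A$, and let $B$ and $C$ be the other classes. No
    line through $e$ or $e'$ meets both $B$ and $C$. We may therefore assume
    that at least $q/2$ of the lines through $e$ other than $ee'$ miss $B$. A
    line through $e'$ other than $ee'$ that meets $B$ crosses each of these in a
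    point of $A\cup R$. So there are at most four such lines through $e'$. It
    follows that $|B|\le5q$ and $|A\cup B\cup R|\le8q$.

    Call a line \emph{mixed} if it meets both $A$ and $B$. A mixed line lies in
    $A\cup B\cup R$, so no point is on more than eight of them. Let $L$ be
    mixed. If $A\cup B\subseteq L$, then (ii) holds. Otherwise there is a second
    mixed line $L'$. The roles of $A$ and $B$ are now symmetric, so we may
    assume that $|L\cap A|\ge(q-5)/2$. A point of $B$ outside $L$ would be on
    too many mixed lines, and thus $B\subseteq L$. Then $|L'\cap A|\ge q-6$, and
    in the same way $B\subseteq L'$. This contradicts $|B|\ge2$.
\end{proof}

\begin{lemma}\label{lem:color2}
    Let $|R|\le6$, let $L$ be a line, and let $D\subseteq L\setminus R$. Put
    $U=E\setminus(L\cup R)$, and consider a coloring of $D\cup U$ with a class
    $A\subseteq D$. Then one of the following holds.
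    \begin{enumerate}
        \item[(i)] The class $A$ is a single point $e$, and each of the other
        two contains $L'\setminus(R\cup e)$ for some line $L'\ne L$ through $e$.
        \item[(ii)] The union of two of the classes is $D$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $U$ lies in one class, then $L$ meets the other two, so it misses the
    class containing $U$ and (ii) holds. Suppose that $U$ meets two classes. For
    every line $L'\ne L$ through a point of $A$, the set $L'\cap U$ lies in a
    single class. This gives (i) if $|A|=1$. If $e,e'\in A$ are distinct, choose
    a line $L'\ne L$ through $e'$ that avoids $R$. It meets every line through
    $e$ other than $L$ in a point of $U$. So $U$ lies in one class, a
    contradiction.
\end{proof}

We next choose weights that are almost constant, but for which the pencils of
lines at different points can be told apart.

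\begin{lemma}\label{lem:weights}
    There are generic weights $a\in[0.9,1.1]^E$ and a division of the lines into
    eleven \Defn{types} with the following properties.
    \begin{enumerate}
        \item[(a)] If $L$ and $L'$ have different types, then
        $|a(L)-a(L')|>1.5$.
        \item[(b)] For any two points $e\ne f$ there is a type such that the
        numbers of lines of that type through $e$ and through $f$ differ by more
        than $60$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Choose types $\tau(L)\in\{0,\pm2,\dots,\pm10\}$ uniformly and independently,
    and set
    \[
        a_e \ = \ 1+\frac1q\sum_{L\ni e}\tau(L).
    \]
    Since any two lines meet in one point, $a(L)-\tau(L)$ does not depend on
    $L$. By Hoeffding's inequality, all weights lie in $(0.95,1.05)$ with
    probability tending to one as $q\to\infty$.

    Fix $e\ne f$, and condition on the types of all lines except the $q$ lines
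    through $f$ that miss $e$. The type counts of these $q$ lines have a
    multinomial distribution with eleven equally likely outcomes, so they take
    any given value with probability $O(q^{-5})$. Hence (b) fails for this pair
    with probability $O(q^{-5})$. There are $O(q^4)$ pairs, so a suitable $\tau$
    exists. A small perturbation makes $a$ generic.
\end{proof}

\section{Box partitions over projective planes}\label{sec:main}

In this section we fix weights $a$ as in Lemma~\ref{lem:weights}, and we assume
for a contradiction that an $a$-partition exists. We take it to be labeled as in
Section~\ref{sec:labels}. Since $k\le1.1(q+1)$, every label whose remainder has
at least $2q-6$ points is deep.

Let $\beta$ be a box with base $u=(X,Y,Z)$ and sides $(\{e\},B,C)$. The
\Defn{row} generated by $\beta$ is obtained from $\{\beta\}$ by repeatedly adding
any box that has $x$-side $\{e\}$ and whose base is the $y$-child or $z$-child
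of a box already present. We say that the row has \Defn{center} $e$,
\Defn{direction} $x$, \Defn{level} $X$, and \Defn{base} $u$. The $y$-children
and $z$-children at which the process stops are its \Defn{notches}. For a label
$w$ with $e\in\rest(w)$ we abbreviate $w^+=w+_xe$. The \Defn{gap} of a notch $w$
is $\rest(w^+)$. Rows in the directions $y$ and $z$ are defined in the same way.

Each box added to a row divides one gap into two. So the gaps form an ordered
partition $G_0,\dots,G_s$ of $B\cup C$. The notches and the top corners of the
boxes in the row are, respectively,
\begin{equation}\label{eqn:corners}
\begin{aligned}
    &(X,\ Y\cup G_{<j},\ Z\cup G_{>j}) &&\text{for } 0\le j\le s,\\
    &(X\cup e,\ Y\cup G_{<j},\ Z\cup G_{\ge j}) &&\text{for } 1\le j\le s,
\end{aligned}
\end{equation}
where $G_{<j}=G_0\cup\dots\cup G_{j-1}$, and so on. The union of the row consists
of the points $p\ge u$ that lie strictly below one of these top corners. By
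Proposition~\ref{prop:labels}, a line through $e$ meets at most one gap.
Finally, labels with remainder contained in $\{e\}$ are not deep, so the corners
telescope to
\begin{equation}\label{eqn:row}
    \sum_{\gamma\text{ in the row}}K_\gamma \ \equiv \
    [u]-[u^+]-\sum_{w\text{ notch}}\bigl([w]-[w^+]\bigr).
\end{equation}

We first show that the partition begins with a stack of rows.

\begin{lemma}\label{lem:stack}
    After permuting the directions, there are a label $v$, a set $\cS$ of boxes,
    and a row with center $e$ for each $e\in\supp(v)$, with the following
    properties.
    \begin{enumerate}
        \item[(1)] With $w$ running over the notches of all these rows,
        \[
            \sum_{\beta\notin\cS}K_\beta \ \equiv \
            [v]+\sum_w\bigl([w]-[w^+]\bigr).
        \]
        \item[(2)] The $x$-component of $v$ is $\{e_1,\dots,e_n\}$ with $n\ge3$.
        The row of $e_i$ has direction $x$ and level $\{e_1,\dots,e_{i-1}\}$.
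        \item[(3)] The centers are divided into a sequence of \Defn{groups}. The
        last group is a final segment of $e_1,\dots,e_n$. The others have at
        most two elements each and at most six in total.
        \item[(4)] Let $A$ be a group and $R$ the union of the earlier groups.
        There is a line $L_A\supseteq A$ such that, for each $e\in A$, the base
        of the row of $e$ has its support in $R\cup L_A$. For each notch $w$ of
        that row, $\supp(w)\cup A$ contains two distinct lines through $e$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We add one group at a time, starting from $v=0$ and $\cS=\emptyset$, where
    (1) is Proposition~\ref{prop:cancel}. We maintain (1) and (4), together with
    the description of the levels in (2) for each of the three directions. We
    also maintain that every box of $\cS$ has a side meeting $\supp(v)$. In
    particular, no box with base $\succeq v$ belongs to $\cS$. Each group is
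    added to a single component of $v$, and we stop as soon as some component
    has at least three elements. This gives (2) and (3).

    Suppose that we have not stopped, so that $R=\supp(v)$ has at most six
    points. By (4), the support of every present notch contains all but at most
    two points of a union of two lines. Hence $[v]$ has coefficient $+1$ in (1),
    and $v$ is the base or a join of some box. In the second case that box would
    have the support of its base and two of its sides inside $R$, contrary to
    Lemma~\ref{lem:color1}. So $v$ is the base of a box $\beta_0$, and
    Lemma~\ref{lem:color1} applies to its sides.

    In case (i) we take $\{e\}$ as the next group. We add the row generated by
    $\beta_0$ to $\cS$ and replace $v$ by $v^+$. Then (1) follows
    from~\eqref{eqn:row}, and (4) holds with $L_{\{e\}}$ any line through $e$.

    In case (ii), two sides of $\beta_0$ partition $L\setminus R$. We grow a
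    rooted tree of labels, starting at $v$, all with support in $R\cup L$. For a
    node $w$ let $D(w)=L\setminus\supp(w)$. If $w$ is not the base of a box with
    a side contained in $D(w)$, then $w$ is a leaf. Otherwise we apply
    Lemma~\ref{lem:color2} to that box.
    \begin{itemize}
        \item If (i) holds, we call the box a \emph{sheet}. The node $w$ gets
        the single successor $w^+$, obtained by adding the side $\{e\}$.
        \item If (ii) holds, we call the box a \emph{splitter}. The node $w$
        gets two successors, obtained by adding one of the two sides that
        partition $D(w)$. For a splitter $\sigma$ we let $j(\sigma)$ be the join
        obtained by adding both.
    \end{itemize}
    The root box $\beta_0$ is a splitter. The sets $D(w)$ at distinct inner
    nodes are distinct, so no box occurs twice.

    We claim that every $j(\sigma)$ is a leaf. The corners of a splitter that
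    involve its third side have their remainder in $L$, so they are not deep.
    Removing all boxes of the tree from the sum in (1) therefore leaves
    \[
        \sum_{w\text{ leaf}}[w]-\sum_{\sigma}[j(\sigma)]
        +\sum_w\bigl([w]-[w^+]\bigr).
    \]
    The last sum runs over the old notches and over the two children of each
    sheet that are not its successor. None of these has its support in
    $R\cup L$. The label $j(\sigma)$ is deep and has support $R\cup L$. By
    Lemma~\ref{lem:trace}, either it is a leaf, or some leaf $w$ is the base of
    a box with a child $\preceq j(\sigma)$. Such a box would have a side in
    $D(w)$, which proves the claim.

    Two observations locate this leaf. First, if a splitter $\sigma$ lies
    strictly below a splitter $\sigma'$, then $j(\sigma)\ne j(\sigma')$. Indeed,
    $j(\sigma)$ places two nonempty subsets of one side of $\sigma'$ in
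    different components. Second, the only label with support $R\cup L$ that is
    $\succeq$ both successors of $\sigma'$ is $j(\sigma')$. Together these show
    that a leaf equal to $j(\sigma)$ lies below $\sigma$, and that different
    splitters give different leaves.

    Name the directions so that $L\setminus R$ is the union of the $x$-side $A$
    and the $y$-side $B$ of $\beta_0$, and so that the leaf $j(\beta_0)$ lies in
    the subtree $T$ rooted at $v+_yB$. This subtree has one more leaf than it
    has splitters. So its leaves are exactly $j(\beta_0)$ and the labels
    $j(\sigma)$ of its own splitters. Writing $w',w''$ for the successors of a
    splitter $\sigma$ with base $w$, we obtain the exact identity
    \begin{equation}\label{eqn:tree}
    \begin{split}
        \sum_{\text{splitters of }T}\bigl([w]-[w']-[w'']+[j(\sigma)]\bigr)
        &+\sum_{\text{sheets of }T}\bigl([w]-[w^+]\bigr)\\
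        &= \ [v+_yB]-[v+_xA+_yB].
    \end{split}
    \end{equation}
    Project every label in~\eqref{eqn:tree} to one of its components. The
    contribution of each splitter vanishes, as does that of each sheet whose
    side $\{e\}$ has another direction. For the components $y$ and $z$ the
    right-hand side vanishes too. Comparing cardinalities, we see that $T$ has
    no sheets in these directions. For the component $x$, let $X$ be the
    $x$-component of $v$. The sheets give a unit flow from $X$ to $X\cup A$ in
    the Boolean lattice, so they form a single saturated chain. Thus every
    $e\in A$ belongs to exactly one sheet of $T$, and the levels are as in (2).

    We take $A$ as the next group, with $L_A=L$. We add to $\cS$ the box
    $\beta_0$, the splitters of $T$, and the rows generated by the sheets of
    $T$. These boxes are distinct: different rows have different $x$-sides, and
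    only the first box of a row has a base supported in $R\cup L$.
    By~\eqref{eqn:row} and~\eqref{eqn:tree}, property (1) now holds with $v$
    replaced by $v+_xA$. The support of a notch in the row of $e\in A$ contains
    $R\cup B$, and hence $L\setminus A$. By Lemma~\ref{lem:color2}(i) it also
    contains $L'\setminus e$ for a line $L'\ne L$ through $e$. This proves (4).
\end{proof}

So far the rows could be very short. The main lemma says that they separate
almost all lines through their centers. A gap in the row of $e$ is
\Defn{simple} if it equals $L\setminus e$ for a line $L$ through $e$.

\begin{lemma}\label{lem:main}
    For $i<n$, the row of $e_i$ has at least $q-9$ simple gaps.
\end{lemma}
\begin{proof}
    Call the last group \emph{large} if it has at least three elements. Let $F$
    be the set of all centers, except that from a large group we include only
    the first element. Then $|F|\le8$. For a center $e$ in a group $A$, call a
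    line through $e$ \emph{regular} if it differs from $L_A$ and misses
    $F\setminus e$. There are at least $q-8$ regular lines through $e$. By (4),
    each of them, with $e$ removed, lies entirely in one gap of the row of $e$.

    Let $e=e_i$ with $i<n$, let $L$ be a regular line through $e$, and let $w$ be
    the notch whose gap contains $L\setminus e$. We claim that $w^+$ is not
    deep. Otherwise we apply Lemma~\ref{lem:trace} to (1). It gives a label
    $w'\preceq w^+$, which is $v$ or a notch, such that either $w'=w^+$ or $w'$
    is the base of a box with a child $\preceq w^+$. Note that
    \begin{equation}\label{eqn:miss}
        L\setminus e \ \subseteq \ \rest(w^+) \ \subseteq \ \rest(w').
    \end{equation}
    Since $i<n$, we have $w'\ne v$. If $w'$ belongs to the row of $e$, then
    $w'=w$, because the gaps of a row are disjoint. Then $w$ is the base of a
    box with $x$-side $\{e\}$, which is impossible for a notch.

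    So $w'$ belongs to the row of a center $e'\ne e$, say in the group $A'$. Of
    the two lines through $e'$ in $\supp(w')\cup A'$, at least one misses $e$.
    It meets $L$ in a point $p\ne e$, and $p\in A'$ by~\eqref{eqn:miss}. As $L$
    is regular we have $p\notin F$, so $A'$ is the large group. If $e\in A'$,
    then $L$ contains two points of $A'$ and equals $L_{A'}$, a contradiction.
    This proves the claim for centers in the large group.

    In the remaining case $e$ comes before the large group $A'$. Comparing the
    $x$-components in $w'\preceq w^+$ shows that $e'$ is the first element of
    $A'$. Thus $e'\in F$ and $e'\notin L$. By~\eqref{eqn:miss}, the gap of $w'$
    meets $q$ different lines through $e'$. It therefore contains two regular
    lines through $e'$, with $e'$ removed, and $(w')^+$ is deep. This
    contradicts the case already proved, since $e'\ne e_n$. The claim follows.

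    Every line through $e$ other than $L_A$ has at least $q-6$ points in its
    gap. By the claim, such a line cannot share a gap with a different regular
    line. The line $L_A$ meets at most one gap. Hence all regular lines but at
    most one give simple gaps.
\end{proof}

\begin{thm}\label{thm:main}
    Let $N$ be a finite projective plane of sufficiently large order. There is a
    nonempty open cone in $\R^E_{>0}$ such that, for every integer vector $b$ in
    this cone, the $h$-vector of $M_b$ is not a partitionable $O$-sequence. In
    particular, Conjecture~\ref{conj:chari} is false.
\end{thm}
\begin{proof}
    By Proposition~\ref{prop:generic} it suffices to derive a contradiction from
    the $a$-partition fixed in this section. Consider the rows of $e=e_1$ and
    $f=e_2$. Let $(\emptyset,Y,Z)$ be the base of the first, let $G_0,\dots,G_s$
    be its gaps, and put $y_j=a(Y\cup G_{<j})$. We associate to $G_j$ the
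    interval $[y_j,y_{j+1}]\subseteq[0,W]$, and we call this interval
    \emph{good} if $G_j$ is simple and $0<j<s$. We do the same for the row of
    $f$. By Lemma~\ref{lem:main} each row has at least $q-11$ good intervals,
    and their lengths lie between $0.9q$ and $1.1q$.

    Let $[y_j,y_{j+1}]$ be a good interval of $e$. By~\eqref{eqn:corners} its
    notch is the point
    \[
        w \ = \ (0,\ y_j,\ W-a_e-y_{j+1}).
    \]
    This point is not covered by the row of $e$. Since $0<j<s$, the points
    immediately behind it in the directions $y$ and $z$ are covered by that row.
    A box containing $w$ would therefore have base $w$. But $\rest(w)$ is a
    line, so no such box exists by Proposition~\ref{prop:labels}. Hence
    $w\notin\Gamma$.

    Let $y'$ be an endpoint of a good interval of $f$. Then
    \[
        (a_e+a_f,\ y',\ W-a_e-a_f-y')
    \]
    is the top corner of a box. As $\Gamma$ is closed downwards, this corner
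    does not exceed $w$ strictly in every coordinate. In other words,
    \begin{equation}\label{eqn:interlace}
        y' \ \notin \ (y_j,\ y_{j+1}-a_f).
    \end{equation}

    Let $I$ be the union of the good intervals of $e$. They account for all but
    at most $12$ lines through $e$. So $[0,W]\setminus I$ has at most $14$
    components and total length at most $14q$. It meets at most
    $14q/(0.9q)+28<44$ good intervals of $f$, and at least $q-55$ good intervals
    of $f$ are contained in $I$.

    Let $[y',y'']$ be one of them. By~\eqref{eqn:interlace}, each of its
    endpoints lies at most $a_f$ below a point $y_j$ in the same component of
    $I$. The bounds on the lengths force these two points to be the endpoints of
    a single good interval of $e$. Different intervals of $f$ give different
    intervals of $e$, because $[y',y'']$ covers more than half of the interval
    assigned to it. If $L\ni e$ and $L'\ni f$ are the corresponding lines, then
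    the lengths $a(L)-a_e$ and $a(L')-a_f$ differ by at most $a_f$. Hence
    $|a(L)-a(L')|\le1.3$, and $L$ and $L'$ have the same type by
    Lemma~\ref{lem:weights}(a).

    We have matched all but at most $56$ of the lines through $f$ with distinct
    lines of the same type through $e$. This contradicts
    Lemma~\ref{lem:weights}(b).
\end{proof}

\begin{rem}
    The matroids $M_b$ have corank three, and they are representable over
    $\mathbb{F}_q$ if the plane is Desarguesian. The corank cannot be lowered.
    Stanley's conjecture holds in corank at most two~\cite{DKK}, and a pure
    order ideal in two variables is shelled by listing its maximal monomials in
    lexicographic order.
\end{rem}

\subsection{The conjecture of Klee and Samper}\label{sec:KS}

Klee and Samper~\cite{KS} conjectured that pure order ideals can be assigned to
matroids with a chosen basis, compatibly with restriction and with the
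lexicographic shelling. For a matroid $M$ with basis $B$, their conjecture
requires in particular an order ideal $\cO$ in variables $x_i$, $i\notin B$, such
that the following hold for every independent set $I$ disjoint from $B$.
\begin{itemize}
    \item[(KS1)] Exactly $h_j((M/I)|B)$ monomials of $\cO$ have support $I$ and
    degree $|I|+j$.
    \item[(KS2)] The monomials of $\cO$ with support contained in $I$ form a
    pure order ideal.
\end{itemize}
Here the smallest projective plane, with one point doubled, is already an
obstruction.

\begin{prop}
    There is a binary matroid of rank five on eight elements, with a basis $B$,
    for which no order ideal satisfies \textup{(KS1)} and \textup{(KS2)}.
\end{prop}
\begin{proof}
    Let $M$ be dual to the column matroid over $\mathbb{F}_2$ of
    \[
        \left[\begin{array}{ccc|ccccc}
            1&0&0&1&1&0&1&1\\
            0&1&0&1&0&1&1&1\\
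            0&0&1&0&1&1&1&1
        \end{array}\right],
    \]
    and let $B$ consist of the last five columns. Every $I\subseteq\{1,2,3\}$ is
    independent in $M$, and $(M/I)|B$ is dual to the column matroid of the rows
    $I$ of the right-hand block. For $|I|=1,2,3$ its $h$-vector is
    $(1,1,1,1,0)$, $(1,2,2,2)$, and $(1,3,2)$, respectively.

    By (KS1) we have $x_i^4\in\cO$ and $x_i^5\notin\cO$. Exactly two monomials
    of $\cO$ have degree five and support $\{i,j\}$, and by (KS2) they are
    $x_i^4x_j$ and $x_ix_j^4$. Hence $x_i^2x_j^2\notin\cO$. By (KS1), all three
    monomials $x_i\cdot x_1x_2x_3$ belong to $\cO$. Each of them divides a
    monomial of degree five in $\cO$, which can only be $x_i^2\cdot x_1x_2x_3$.
    This gives three monomials of degree five with full support, while (KS1)
    allows two.
\end{proof}

\section{Further questions}

\subsection{Stanley's conjecture}
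We do not know whether the $h$-vectors in Theorem~\ref{thm:main} come from pure
order ideals. The box partition is essential in
Proposition~\ref{prop:labels}, where it expresses the $h$-vector through a sum of
products with positive side lengths. Must the maximal monomials of an arbitrary
pure order ideal carry labels when the weights are generic? A positive answer
would be a first step towards a counterexample to Stanley's conjecture in three
variables.

\subsection{Small examples}
The weights in Lemma~\ref{lem:weights} are random, and the passage to integer
multiplicities makes the matroids very large. It would be good to have an
explicit counterexample to Conjecture~\ref{conj:chari} of moderate size. For a
given $N$ and generic weights, Proposition~\ref{prop:labels} reduces the question
to a finite search over partitions of $E$.

\subsection{Real arrangements}
Finite projective planes are not representable over $\R$, and
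Lemma~\ref{lem:main} depends on the fact that any two lines meet. Does Chari's
conjecture hold for the matroids of real hyperplane arrangements? In that
setting the bounded complex is available, and the difficulty is to distribute
its labels among the variables as the graphical arrangement does in~\cite{DS}.

\begin{thebibliography}{99}

\bibitem{AGY}
M.~Alizadeh, A.~Goodarzi, and S.~Yassemi, \emph{M-shellability of discrete
polymatroids}, preprint, 2010.

\bibitem{Cha}
M.~K. Chari, \emph{Two decompositions in topological combinatorics with
applications to matroid complexes}, Trans. Amer. Math. Soc. 349 (1997),
3925--3943.

\bibitem{CKV}
A.~Constantinescu, T.~Kahle, and M.~Varbaro, \emph{Generic and special
constructions of pure $O$-sequences}, Bull. Lond. Math. Soc. 46 (2014),
924--942.

\bibitem{Dehn}
M.~Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. 57
(1903), 314--332.

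\bibitem{DKK}
J.~A. De~Loera, Y.~Kemper, and S.~Klee, \emph{$h$-vectors of small matroid
complexes}, Electron. J. Combin. 19 (2012), no.~1, Paper 14.

\bibitem{DHMOX}
A.~Dochtermann, E.~Huang, K.~Mawhinney, S.~Oh, and Y.~Xu, \emph{Matroids with
cycle systems are regular}, arXiv:2609.13361.

\bibitem{DS}
A.~Dochtermann and R.~Sanyal, \emph{Laplacian ideals, arrangements, and
resolutions}, J. Algebraic Combin. 40 (2014), 805--822; arXiv:1212.6244.

\bibitem{HS}
A.~W. Hales and E.~G. Straus, \emph{Projective colorings}, Pacific J. Math. 99
(1982), 31--43.

\bibitem{KS}
S.~Klee and J.~A. Samper, \emph{Lexicographic shellability, matroids, and pure
order ideals}, Adv. in Appl. Math. 67 (2015), 1--19.

\bibitem{Mer}
C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math.
Theor. Comput. Sci. Proc. AA (2001), 245--255.

\bibitem{NPS}
I.~Novik, A.~Postnikov, and B.~Sturmfels, \emph{Syzygies of oriented matroids},
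Duke Math. J. 111 (2002), 287--317.

\bibitem{Oh13}
S.~Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and
pure $O$-sequences}, Electron. J. Combin. 20 (2013), no.~3, Paper 14.

\bibitem{Oh26}
S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid
$h$-vectors}, arXiv:2609.17446.

\bibitem{PS}
A.~Postnikov and B.~Shapiro, \emph{Trees, parking functions, syzygies, and
deformations of monomial ideals}, Trans. Amer. Math. Soc. 356 (2004),
3109--3142.

\bibitem{Sch}
J.~Schweig, \emph{On the $h$-vector of a lattice path matroid}, Electron. J.
Combin. 17 (2010), Note 3.

\bibitem{Sta}
R.~P. Stanley, \emph{Cohen--Macaulay complexes}, in Higher Combinatorics
(M.~Aigner, ed.), Reidel, Dordrecht, 1977, 51--62.

\end{thebibliography}

\end{document}
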